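\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theo}{{\bfseries Theorem}}[section]
\newtheorem{prop}[theo]{{\bfseries Proposition}}
\newtheorem{lem}[theo]{{\bfseries Lemma}}
\newtheorem{cor}[theo]{{\bfseries Corollary}}
\newtheorem{df}[theo]{{\bfseries Definition}}
\newtheorem{prob}[theo]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Proof}{{\bfseries Proof:} }
\newcommand{\Done}{\par QED \vspace{.5cm}}

\numberwithin{equation}{section}

\begin{document}

\title[Groups with a generic Cantor action]
{Every finitely generated group is a direct factor of a group with a
generic Cantor action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Rohlin property, generic action on the Cantor set, sofic
subshift, topological full group}

\thanks{{\it 2020 Mathematics Subject Classification.}
Primary 37B05, 37B10, Secondary 20F65, 54H11}


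\begin{abstract}
A countable group has the strong topological Rohlin property when one
conjugacy class is comeager in the space of its actions on the Cantor
set. For every finitely generated group $H$ we construct an infinite,
finitely generated group $R$ such that $H\times R$ has this property.
The group $R$ can be taken amenable, or with property (T). No such $R$
exists when $H$ is not finitely generated. We obtain examples which are
not virtually free, and answer a question of Carrasco-Vargas.
\end{abstract}

\maketitle

\section*{Introduction}

A countable group $G$ has the \emph{strong topological Rohlin property},
or STRP, if the Polish space of its actions on the Cantor set $C$ contains
a comeager conjugacy class. A member of that class is a \emph{generic
action}. Kechris and Rosendal \cite{KR} proved that $\Z$ has the STRP,
and Akin, Glasner and Weiss \cite{AGW} gave a constructive proof which
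identifies the generic homeomorphism. The theorem was extended to finitely
generated free groups by Kwiatkowska \cite{K}, and to free products of
finitely many finite or cyclic groups by Doucha \cite{D}, who also found
a symbolic criterion for the STRP. Doucha, Melleray and Tsankov
\cite{DMT} showed that finitely generated free groups have a
\emph{generic minimal action} as well, that is, a comeager class in the
space of minimal actions on $C$.

Every earlier example known to us is virtually free, and the results for
other groups have been negative. The STRP fails for $\Z^d$ when $d\ge2$
\cite{H2}, for finitely generated nilpotent groups which are not
virtually cyclic \cite{D}, and for amenable groups which are not finitely
generated \cite{DMT}. Carrasco-Vargas \cite{CV} showed that it fails for
a recursively presented group carrying a subshift of finite type with no
computable point. He asked whether it fails for every direct product of
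two infinite, finitely generated groups.

We prove that \emph{for every finitely generated group $H$ there is an
infinite, finitely generated group $R$ such that $H\times R$ has both a
generic action and a generic minimal action} (Theorem \ref{main}). One
can take $R$ amenable, or with Kazhdan's property (T). So the answer to
the question is no, there are one-ended amenable groups and infinite
Kazhdan groups with the STRP, and every countable group embeds in a
finitely generated group with the STRP. The range of $H$ is exact: if $R$
is any infinite, finitely generated group and $H\times R$ has the STRP,
then $H$ is finitely generated (Theorem \ref{converse}). Our groups are
not recursively presented. We do not classify all groups with the STRP,
and the paper ends with two cases that remain open.

The method is to store an arbitrary subshift in the relations of a group,
where local rules can consult it. Several ingredients are borrowed.
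Verifying a subshift along extra directions goes back to Hochman \cite{H1};
see also \cite{AS,DRS}, and Barbieri \cite{B} for direct products. Those
results concern effective subshifts. Our use of commutators in $\Alt(5)$
follows Barrington \cite{Ba} and, for generating full groups, Matui
\cite{M}. The last nonzero $p$-adic digit was used in tiling constructions
by Greenfeld and Tao \cite{GT}. The group $R$ is a diagonal product in the
manner of B.~H. Neumann \cite{N}. The induction which produces it, where
each problem is either made unsolvable or has a solution recorded,
is modelled on the construction of self-PA enumeration degrees by Miller
and Soskova, for which see \cite{GKMS}.

\vspace{.5cm}

\section{Groups Built from Subshifts}

A countable group $G$ acts on $A^G$, for a finite alphabet $A$, by
$(gx)(h)=x(g^{-1}h)$. A \emph{subshift} is a nonempty, closed, invariant
set $X\subset A^G$. For finite $F\subset G$ let $X_F=\{x|_F:x\in X\}$ be
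its set of \emph{$F$-patterns}. The sets
\[
\mathcal N(X,F)\quad=\quad\{X':X'_F=X_F\}
\]
form a basis for the topology on the space of subshifts of $A^G$.

A \emph{local rule} is a condition on $(x(gf))_{f\in F}$, with $F$ finite,
imposed at every $g\in G$. A subshift defined by finitely many local rules
is \emph{of finite type}, or an SFT. The image of an SFT under a map on
symbols is called \emph{sofic}, and the SFT is its \emph{cover}. When the
alphabet is a product we call the coordinates of a point its
\emph{layers}. A layer $x$ is \emph{constant along} a subgroup $K$ if
$x(gk)=x(g)$ for all $g\in G$ and $k\in K$. For finitely generated $K$
this is a local rule. We regard a subshift of a quotient of $G$ as a
subshift of $G$, constant along the kernel.

For $G=\Z$ we write $(Tw)_i=w_{i+1}$ and $[\sigma]=\{w:w_0=\sigma\}$. An
\emph{$r$-word} of a subshift is a word of length $r$ occurring in it. A
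subshift of $\{0,1\}^{\Z}$ with no periodic point will be called
\emph{aperiodic}. We attach three groups to subshifts of $\Z$.

First, for a subshift $I\subset\Sigma^{\Z}$ let $C(I,\Alt(5))$ be the
group of continuous maps from $I$ to the alternating group, and put
\begin{equation}
L_I\quad=\quad C(I,\Alt(5))\rtimes\langle\tau\rangle,
\qquad \tau c\tau^{-1}=c\circ T,
\end{equation}
with $\tau$ of infinite order. For clopen $U$ let $c_{U,a}$ equal $a$ on
$U$ and $1$ elsewhere. We have
\begin{equation}\label{comm}
[c_{U,a},c_{V,b}]\quad=\quad c_{U\cap V,[a,b]}.
\end{equation}
Since $\Alt(5)$ is perfect, $L_I$ is generated by $\tau$ and the finitely
many elements $c_{[\sigma],a}$.

Second, for aperiodic $W$ let $P_W$ be the group of homeomorphisms of
$W\times\{1,\dots,6\}$ generated by the maps
\begin{equation}
\hat c(w,i)=(w,c(w)i),\qquad t_k(w,i)=(T^{k_i}w,i).
\end{equation}
Here $c\in C(W,\Alt(6))$, and $k\in\Z^6$ has coordinate sum zero.

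Third, let $\Lambda_W$ be the ring of operators on $C(W,\Z/2\Z)$ generated
by the multiplication operators and by composition with $T^{\pm1}$, again
written $T^{\pm1}$. As a unital ring it is generated by $T$, $T^{-1}$ and
$1_{[1]}$. Let $E_W$ be the group generated by the elementary $6\times6$
matrices $e_{ij}(\lambda)$ over $\Lambda_W$.

From now on $\Gamma_W$ stands either for $P_W$ throughout or for $E_W$
throughout.

\begin{lem}\label{groups}
There are a finitely generated free group $\F$ and, for each aperiodic
$W$, an epimorphism $\pi_W:\F\to\Gamma_W$ with the following properties.
\begin{itemize}
\item[(a)] Let $g\in\F$. For all sufficiently large $r$, if $\pi_W(g)=1$
and every $r$-word of $W'$ is a word of $W$, then $\pi_{W'}(g)=1$.
\item[(b)] If $W$ and $W'$ are disjoint, then
$\pi_{W\cup W'}(g)\mapsto(\pi_W(g),\pi_{W'}(g))$ is an isomorphism of
$\Gamma_{W\cup W'}$ onto $\Gamma_W\times\Gamma_{W'}$.
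\item[(c)] $\Gamma_W$ contains $\Z^2$. If $U\subset W$ is clopen,
$T^\ell U=U$ for some $\ell\ge1$, and $(U,T^\ell)$ is isomorphic to a
subshift $(I,T)$, then $\Gamma_W$ contains $L_I$.
\end{itemize}
\end{lem}

\Proof We begin with $P_W$. As generators take $t_{(1,-1,0,0,0,0)}$, the
constant maps $\hat a$ for $a\in\Alt(6)$, and the $\hat c_{[1],a}$ for
$a\in\Alt(5)$. Conjugating by constants and multiplying, we obtain every
$t_k$. The element $\tau=t_{(-1,-1,-1,-1,-1,5)}$ satisfies
$\tau\hat c\tau^{-1}=\widehat{c\circ T}$ when $c$ has values in $\Alt(5)$.
So by (\ref{comm}) we obtain all such $\hat c$, and their conjugates by
constants generate the remaining $\hat c$. The list of generators does not
depend on $W$, and this defines $\F$ and $\pi_W$.

A word $g$ of length $n$ sends $(w,i)$ to $(T^mw,j)$, where $m$ and $j$ are
determined by $i$ and $w_{-n}\dots w_n$. By aperiodicity, $\pi_W(g)=1$
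exactly when $m=0$ and $j=i$ for all $(w,i)$. This gives (a).

The map in (b) is restriction, so it is well defined and injective. Let
$c=c_{W,a}$ on $W\cup W'$. Then $\hat c\,t_k\hat c^{-1}t_k^{-1}$ is
$t_{ak-k}$ over $W$ and the identity over $W'$, where $a$ acts on $k$ by
permuting coordinates. The vectors $ak-k$ generate all vectors of sum
zero. The image also contains $(\hat c,1)$ for every
$c\in C(W,\Alt(6))$. Hence it contains $P_W\times1$, and likewise
$1\times P_{W'}$.

For (c), the $t_k$ form a copy of $\Z^5$. The element $\tau^\ell$,
together with the $\hat c$ for which $c$ has values in $\Alt(5)$ and is
supported in $U$, generates a copy of $L_I$.

Now consider $E_W$. The relations
$e_{ij}(\lambda)e_{ij}(\mu)=e_{ij}(\lambda+\mu)$ and
$[e_{ij}(\lambda),e_{jk}(\mu)]=e_{ik}(\lambda\mu)$, for distinct $i,j,k$,
show that it is generated by the $e_{ij}(\lambda)$ with
$\lambda\in\{1,T,T^{-1},1_{[1]}\}$. By aperiodicity each element of
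$\Lambda_W$ is uniquely a finite sum $\sum f_nT^n$. For fixed $g$, the
coefficients $f_n$ in the entries of $\pi_W(g)$ are restrictions to $W$ of
fixed functions of finitely many coordinates. This gives (a). Part (b)
holds because $\Lambda_{W\cup W'}=\Lambda_W\times\Lambda_{W'}$.

For (c) we embed $P_W$ in $E_W$ through its faithful action on
$C(W,\Z/2\Z)^6$. Each $\hat c$ is a product of transpositions $(i\,j)$
performed over clopen sets $U$, and such a transposition acts as
$e_{ij}(1_U)e_{ji}(1_U)e_{ij}(1_U)$. Each $t_k$ acts as a product of
diagonal matrices with one entry $T$, one entry $T^{-1}$ and the others
$1$. These lie in $E_W$ by Whitehead's lemma.
\Done

Next we show that any infinite minimal subshift can be placed inside an
arbitrarily small perturbation of another.

\begin{lem}\label{perturb}
Let $W\subset\{0,1\}^{\Z}$ and $I\subset\Sigma^{\Z}$ be infinite minimal
subshifts and let $r\ge2$. There is an infinite minimal subshift
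$W'\subset\{0,1\}^{\Z}$, disjoint from $W$ and with the same $r$-words as
$W$, such that $\Gamma_{W'}$ contains $L_I$.
\end{lem}

\Proof Consider the graph whose vertices are the $(r-1)$-words of $W$ and
whose edges are its $r$-words. Each edge runs from its prefix to its
suffix and is labelled by its last letter. The graph is strongly connected
since $W$ is minimal, and some vertex has two outgoing edges since $W$ is
infinite. At that vertex choose two closed paths which begin with
different edges and which each traverse every edge. By repeating them we
can give them the same length $\lambda$. Let $p$ and $q$ be their labels.
These words have different first letters, and every bi-infinite
concatenation of them has exactly the $r$-words of $W$.

Choose $k$ and distinct words $v_\sigma$, $\sigma\in\Sigma$, each a
concatenation of $k$ words from $\{p,q\}$. As $W$ has no periodic point,
there is $M\ge k+3$ such that $p^M$ does not occur in $W$. Put
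\[
\theta(\sigma)=p^Mq\,v_\sigma,\qquad \ell=(M+k+1)\lambda .
\]
Extend $\theta$ to $I$ by concatenation, with $\theta(y_0)$ starting at
position $0$. It is injective and continuous, and
$\theta\circ T=T^\ell\circ\theta$. Let $U=\theta(I)$ and
$W'=\bigcup_{j=0}^{\ell-1}T^jU$. Then $W'$ is infinite and minimal, and
it has the same $r$-words as $W$. It contains the word $p^M$, so it is
different, and hence disjoint, from $W$.

Call $i$ a \emph{break} of $w$ if $w_i\ne w_{i-\lambda}$. For $w\in U$ all
breaks lie in $[M\lambda,\ell+\lambda)+\ell\Z$. These intervals have
length $(k+2)\lambda$, each begins with a break, and the gaps between them
have length $(M-1)\lambda$. Thus $M\lambda+\ell\Z$ is exactly the set of
breaks preceded by $(k+2)\lambda$ positions without a break. It follows
that the closed sets $T^jU$, $0\le j<\ell$, are disjoint. So $U$ is clopen
in $W'$ and Lemma \ref{groups}(c) applies.
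\Done

\section{The Simulation Lemma}

The aim of this section is to make an arbitrary subshift sofic by
multiplying the acting group by a suitable second factor. No
computability is assumed. The starting point is that the relations of
$L_I$ detect membership in $I$.

\begin{df}
Let $I\subset\Sigma^{\Z}$ be a subshift. A \emph{certificate} for
$w\in\Sigma^{\Z}$ is a map $f:\Z\times L_I\to\Alt(5)$ such that
\begin{equation}\label{cert}
\begin{split}
f(n+1,k\tau)\ &=\ f(n,k),\\
f(n,k\,c_{[\sigma],a})\ &=\
\begin{cases} f(n,k)\,a&\mbox{if } w_n=\sigma,\\
f(n,k)&\mbox{otherwise,}\end{cases}
\end{split}
\end{equation}
for all $n\in\Z$, $k\in L_I$, $\sigma\in\Sigma$ and $a\in\Alt(5)$.
\end{df}

\begin{lem}\label{check}
A sequence $w$ has a certificate if and only if $w\in I$.
\end{lem}

\Proof If $w\in I$, then $f(n,c\tau^j)=c(T^{n-j}w)$ is a certificate.

Conversely, let $f$ be a certificate for $w$. Say that $k\in L_I$ has
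\emph{value} $b$ if $f(0,k'k)=f(0,k')b$ for all $k'\in L_I$. The elements
which have a value form a subgroup, on which the value is a homomorphism.
By (\ref{cert}) the element
\[
k_{i,a}\quad=\quad\tau^ic_{[w_i],a}\tau^{-i}
\]
has value $a$. As a function on $I$ it equals $a$ at the points $w'$ with
$w'_i=w_i$, and $1$ elsewhere.

Suppose that $w_{-r}\dots w_r$ is not a word of $I$. Since $\Alt(5)$ has
trivial center, there are $a_{-r},\dots,a_r$ whose iterated commutator
$[\dots[a_{-r},a_{-r+1}],\dots,a_r]$ is not $1$. The corresponding
commutator of the $k_{i,a_i}$ is the identity of $L_I$, by (\ref{comm}),
and yet its value is not $1$. So all these words occur in $I$, and
$w\in I$.
\Done

Let $Q$ be a group with a finite symmetric generating set $S$, and let
$x\in A^Q$. We use the finite set of \emph{instructions} listed below. A
\emph{run} over $x$ of a sequence of instructions $(e_i)$ is a sequence of
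functions $b_i:Q\to\{0,1\}$ satisfying, for all $i$ and all $h\in Q$, the
condition that corresponds to $e_i$:
\begin{center}
\begin{tabular}{ll}
\texttt{idle} & $b_{i+1}(h)=b_i(h)$,\\
\texttt{start} & $b_{i+1}(h)=1$,\\
\texttt{move}$(s)$, $s\in S$ & $b_{i+1}(hs)=b_i(h)$,\\
\texttt{test}$(a)$, $a\in A$ & $b_{i+1}(h)=1$ iff $b_i(h)=1$ and $x(h)=a$,\\
\texttt{stop} & $b_i(h)=b_{i+1}(h)=0$.
\end{tabular}
\end{center}

Describe a pattern by words $u_1,\dots,u_k$ in $S$ and symbols
$a_1,\dots,a_k$. It \emph{occurs} at $h$ if $x(hu_j)=a_j$ for all $j$. Its
\emph{program} begins with \texttt{start}. Then, for each $j$ in turn, it
moves along $u_j$, tests $a_j$ and moves back along $u_j^{-1}$. It ends
with \texttt{stop}. Just before the \texttt{stop}, the bit at $h$ is $1$
exactly when the pattern occurs at $h$. Hence:
\begin{itemize}
\item[$(*)$] A one- or two-sided concatenation of programs, with
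\texttt{idle} instructions inserted anywhere, has a run over $x$ if and
only if none of the corresponding patterns occurs in $x$.
\end{itemize}

\begin{lem}\label{sim} {\bfseries [The Simulation Lemma]}
Let $Q$ be a finitely generated group and $X\subset A^Q$ any subshift.
There is an infinite minimal subshift $I$ of $\Z$ such that, for every
finitely generated group $K$ containing $\Z^2\times L_I$, the subshift $X$
is sofic over $Q\times K$.
\end{lem}

\Proof If $X=A^Q$ then it is an SFT over $Q\times K$ and any $I$ will do.
Otherwise let $q_0,q_1,\dots$ be programs for all the patterns which do
not occur in $X$. Pad each with \texttt{idle} instructions so that its
length $|q_n|$ is a power of $5$.

We first interleave the programs to form $I$. For a nonzero $5$-adic
integer $z\in\Z_5$, let $v(z)$ be its valuation and let
$d(z)\in(\Z/5\Z)^\times$ be the residue of $5^{-v(z)}z$. Notice that
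\begin{equation}\label{digit}
d(y)=d(z)=a\quad\Longrightarrow\quad
d(y+z)=\begin{cases}2a&\mbox{if } v(y)=v(z),\\
a&\mbox{otherwise.}\end{cases}
\end{equation}
If $z=5^n(1+5z')$ with $z'\in\Z_5$, let $e(z)$ be the instruction in
position $z'\bmod|q_n|$ of $q_n$. If $d(z)\ne1$, let $e(z)$ be
\texttt{idle}. The map $\kappa=(d,e)$ is locally constant on
$\Z_5\setminus\{0\}$ and takes values in a finite set $\Sigma$. We call
the first coordinate of a symbol of $\Sigma$ its \emph{digit}. Let $I$ be
the closure of the set of sequences
\begin{equation}\label{toeplitz}
(\kappa(\alpha+i))_{i\in\Z},\qquad\alpha\in\Z_5\setminus\Z .
\end{equation}

A word read at $\alpha$ is read at all $\alpha'\notin\Z$ congruent to
$\alpha$ modulo some $5^N$. It therefore occurs with gaps at most $5^N$ in
all the sequences (\ref{toeplitz}), and $I$ is minimal. Given an integer
$p\ge1$, choose $i$ with $\alpha+i\equiv p \pmod{5^{v(p)+1}}$. The digits
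at $i$ and $i+p$ are $d(p)$ and $2d(p)$, so $p$ is not a period. Thus $I$
is infinite. By compactness of $\Z_5$, each $w\in I$ has a \emph{phase}
$\alpha\in\Z_5$ such that $w_i=\kappa(\alpha+i)$ whenever $\alpha+i\ne0$.

Now let $K$ be as in the statement. On each left coset of
$M=Q\times\Z^2\times L_I$ in $Q\times K$ we use coordinates $(h,i,j,k)$.
Consider the following layers and local rules.
\begin{enumerate}
\item A layer $x$, with values in $A$, is constant along $K$. It is thus a
point of $A^Q$.
\item Three layers $u,u',u''$, with values in $\Sigma$, are constant along
$Q\times L_I$ and along $(0,1)$, $(1,0)$ and $(1,-1)\in\Z^2$ respectively.
On a coset of $M$ they are sequences $u_i$, $u'_j$ and $u''_{i+j}$.
\item Three layers with values in $\Alt(5)$ are certificates for
$i\mapsto u_i$, $j\mapsto u'_j$ and $i\mapsto u''_{i+j}$. They satisfy
(\ref{cert}) in the variables $(i,k)$, $(j,k)$ and $(i,k)$ respectively,
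with the other variables fixed.
\item If $u_i$ and $u'_j$ have the same digit $a$, then the digit of
$u''_{i+j}$ is $a$ or $2a$.
\item Call $(i,j)$ \emph{active} if the digits of $u_i,u'_j,u''_{i+j}$ are
$1,1,2$. Let $e_{i,j}$ be the instruction in $u_i$ if $(i,j)$ is active,
and \texttt{idle} otherwise. For each $j$ and $k$, a layer of bits
$b_i(h)=b(h,i,j,k)$ is a run of $(e_{i,j})_{i\in\Z}$ over $x$.
\end{enumerate}
By Lemma \ref{check}, rule (3) can be met on a coset exactly when
$u,u',u''\in I$. We claim that the $x$-layers of the points obeying all
the rules are exactly the points of $X$.

Suppose first that $u,u',u''\in I$ have phases $\alpha,\beta,\alpha+\beta$,
and that $z=\beta+j$ has valuation $n$ and digit $1$. Put $y=\alpha+i$. If
$y=0$ then $u''_{i+j}$ has digit $1$, and if $y=-z$ then $u_i$ has digit
$4$, so in neither case is $(i,j)$ active. For the other $i$,
(\ref{digit}) shows that $(i,j)$ is active exactly when
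$y\in5^n(1+5\Z_5)$. These $i$ form a progression of difference $5^{n+1}$,
along which $e(y)$ cycles through $q_n$. Therefore:
\begin{itemize}
\item[$(**)$] Row $j$ consists of $q_n$ repeated periodically, with
\texttt{idle} instructions inserted.
\end{itemize}

Let $x\in X$. Choose $\alpha$ and $\beta$ so that none of
$\alpha,\beta,\alpha+\beta$ is an integer. On every coset of $M$ let
$u,u',u''$ be the sequences (\ref{toeplitz}) with these three phases.
Certificates exist, and rule (4) holds by (\ref{digit}). A row with
$d(\beta+j)\ne1$ is entirely idle, and each of the other rows has a run by
$(**)$ and $(*)$. So $x$ extends to a point obeying the rules.

Conversely, take a point obeying the rules and fix a coset of $M$. The
sequences $u,u',u''$ lie in $I$ and have phases $\alpha,\beta,\gamma$.
Suppose that $\delta=\gamma-\alpha-\beta\ne0$. Choose
$a\in(\Z/5\Z)^\times$ with $d(\delta)\notin\{a,2a\}$. Choose integers $i,j$
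so that $\alpha+i$ and $\beta+j$ both have valuation $v(\delta)+1$ and
digit $a$. Then $\gamma+i+j$ has digit $d(\delta)$, contrary to rule (4).
Hence $\gamma=\alpha+\beta$. For every $n$ there is a $j$ such that
$\beta+j$ has valuation $n$ and digit $1$. By $(**)$ and $(*)$, the pattern
of $q_n$ does not occur in $x$. Thus $x\in X$.
\Done

\section{The product has a generic action}

A subshift $X\subset A^G$ is \emph{projectively isolated} if there are a
finite alphabet $B$, a map $\phi:B^G\to A^G$ induced by a map on symbols,
and a nonempty open set $\mathcal U$ of subshifts of $B^G$ such that
$\phi(Y)=X$ for all $Y\in\mathcal U$. If $\mathcal U$ is instead a
nonempty, relatively open set of minimal subshifts, we say that $X$ is
projectively isolated \emph{among minimal subshifts}. The three statements
below are \cite[Theorem A]{D}, \cite[Theorem 1.1]{DMT} and
\cite[Theorem 1.7]{DMT}.

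\begin{theo}\label{criteria}
Let $G$ be a countably infinite group.
\begin{itemize}
\item[(a)] $G$ has the STRP if and only if, for each finite $A$, the
projectively isolated subshifts are dense among the subshifts of $A^G$.
\item[(b)] $G$ has a generic minimal action if and only if, for each
finite $A$, the subshifts which are projectively isolated among minimal
subshifts are dense among the minimal subshifts of $A^G$.
\item[(c)] If $G$ is not finitely generated, then a subshift is
projectively isolated if and only if it is minimal and sofic.
\end{itemize}
\end{theo}

For finite $F\subset G$, call a subshift $X$ \emph{$F$-special} if it is
sofic and no proper subshift of $X$ has the same $F$-patterns as $X$.

\begin{prop}\label{special}
Let $G$ be countably infinite, and suppose that every basic set
$\mathcal N(X,F)$ contains an $F$-special subshift. Then $G$ has a generic
action and a generic minimal action.
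\end{prop}

\Proof Let $X$ be $F$-special, with cover $\phi:Y\to X$. Choose a finite
$E\supset F$ containing the supports of the rules of $Y$. If
$Y'\in\mathcal N(Y,E)$, then $Y'\subset Y$ and $\phi(Y')_F=X_F$, so
$\phi(Y')=X$. Thus $X$ is projectively isolated and Theorem
\ref{criteria}(a) applies.

Now let $X$ be minimal and $F$ finite. Choose a finite $E\supset F$ such
that every $E$-pattern of $X$ contains a translate of each of its
$F$-patterns. Among the subshifts $X'$ with $X'_E\subset X_E$ choose one
for which the finite set $X'_E$ is smallest. By hypothesis we can take it
to be $E$-special. All its subshifts have the same $E$-patterns, so $X'$
is minimal, and $X'_F=X_F$ by the choice of $E$. The minimal subshifts of
a cover of $X'$ form a nonempty, relatively open set, and each maps onto
$X'$. So Theorem \ref{criteria}(b) applies.
\Done

We have to consider a basic open set before the group has been
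constructed. A \emph{window} for a finitely generated group $H$ is a triple
$(A,F,\mathcal P)$, where $A=\{1,\dots,n\}$ for some $n$, the set
$F\subset H\times\F$ is finite, and $\emptyset\ne\mathcal P\subset A^F$.
There are countably many windows for $H$. A subshift $X$ of
$H\times\Gamma_W$ \emph{realizes} the window if $X_F=\mathcal P$ when $X$ is
regarded as a subshift of $H\times\F$.

\begin{lem}\label{window}
Fix a window for $H$ and an aperiodic $W$. One of the following holds.
\begin{itemize}
\item[(a)] Some subshift of $H\times\Gamma_W$ realizes the window, while
none of its proper subshifts does.
\item[(b)] There is a finite set $D\subset\ker\pi_W$ such that, whenever
$D\subset\ker\pi_{W'}$, no subshift of $H\times\Gamma_{W'}$ realizes the
window.
\end{itemize}
\end{lem}

\Proof By compactness, the intersection of a chain of subshifts realizing
the window again realizes it. So if the window is realized over
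$H\times\Gamma_W$, Zorn's lemma gives (a).

For $p\in\mathcal P$ and $D\subset\F$, let $Z(p,D)$ be the compact set of
all $x\in A^{H\times\F}$ such that $x|_F=p$, every translate of $x$ has its
$F$-pattern in $\mathcal P$, and $x(\gamma g)=x(\gamma)$ for all
$\gamma\in H\times\F$ and $g\in D$. The window is realized over
$H\times\Gamma_W$ if and only if $Z(p,\ker\pi_W)$ is nonempty for every
$p$. Indeed, given a point in each of these sets, the union of their orbit
closures realizes it. If $Z(p,\ker\pi_W)$ is empty for some $p$, then by
compactness so is $Z(p,D)$ for some finite $D\subset\ker\pi_W$. This gives
(b).
\Done

\begin{theo}\label{main}
Let $\mathcal H$ be a nonempty, countable family of finitely generated
groups. There is an infinite, finitely generated group $R$ such that, for
every $H\in\mathcal H$, the group $H\times R$ has the STRP and has a
generic minimal action. One can choose $R$ to be amenable. One can instead
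choose it to have property {\rm (T)}.
\end{theo}

\Proof List all pairs consisting of a group in $\mathcal H$ and a window
for it as $(H_m,\omega_m)$, $m=0,1,\dots$. We construct pairwise disjoint,
infinite minimal subshifts $W_m\subset\{0,1\}^{\Z}$ and integers
$2\le r_0<r_1<\cdots$. The subshift $W_0$ is arbitrary.

Given $W_0,\dots,W_m$, put
\[
\Omega_m=W_0\cup\dots\cup W_m,\qquad Q_m=H_m\times\Gamma_{\Omega_m},
\]
and apply Lemma \ref{window} to $\omega_m$ and $\Omega_m$. In case (a), let
$X_m$ be the subshift of $Q_m$ which it provides, let $I_m$ be given by
the Simulation Lemma for $X_m$, and let $D_m=\emptyset$. In case (b), let
$D_m$ be the finite set which it provides, and let $I_m=W_0$. Choose $r_m$
so large that the following conditions hold, the first two being omitted
when $m=0$.
\begin{enumerate}
\item No $r_m$-word of $W_m$ occurs in $\Omega_{m-1}$.
\item Every $r_m$-word of $W_m$ contains all the $r_{m-1}$-words of $W_m$.
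\item Lemma \ref{groups}(a) holds with $r=r_m$ for all $g\in D_m$.
\end{enumerate}
By Lemma \ref{perturb} there is an infinite minimal $W_{m+1}$, disjoint
from $W_m$ and with the same $r_m$-words, such that $\Gamma_{W_{m+1}}$
contains $L_{I_m}$. By condition (1) it is also disjoint from
$\Omega_{m-1}$. This completes the induction.

All the $W_k$ with $k\ge m$ have the same $r_m$-words. Let $W_\infty$ be
the set of sequences whose $r_m$-words are words of $W_m$ for every $m$.
It is nonempty by compactness. By condition (2), each of its points
contains all the $r_m$-words of $W_m$. So $W_\infty$ is minimal. It is
infinite because the infinite subshift $W_m$ has more than $r_m$ words of
length $r_m$. Put
\[
\Omega^m=W_\infty\cup\bigcup_{k\ge m}W_k,\qquad\Omega=\Omega^0 .
\]
A limit of points of $W_k$, as $k\to\infty$, lies in $W_\infty$. Hence
$\Omega^m$ is an aperiodic subshift. It has the same $r_m$-words as $W_m$,
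so by condition (1) it is disjoint from $\Omega_{m-1}$.

Define $R=\Gamma_\Omega$ and $K_m=\Gamma_{\Omega^{m+1}}$. By Lemma
\ref{groups}(b),
\begin{equation}\label{split}
R=\Gamma_{\Omega_m}\times K_m,\qquad
K_m=\Gamma_{W_{m+1}}\times K_{m+1}.
\end{equation}
The group $K_m$ is finitely generated. It contains $L_{I_m}\times\Z^2$,
since $K_{m+1}$ contains $\Z^2$ by Lemma \ref{groups}(c).

Let $H\in\mathcal H$ and let $\mathcal N(X,F)$ be a basic set of subshifts
of $H\times R$. Lifting $F$ to $H\times\F$, we obtain a window $\omega_m$,
with $H_m=H$, which is realized by $X$. Every $r_m$-word of $\Omega$ is a
word of $\Omega_m$, so condition (3) gives $D_m\subset\ker\pi_\Omega$.
Consequently case (b) did not occur at stage $m$, and $X_m$ is defined.
Regard it as a subshift of
\[
H\times R\quad=\quad Q_m\times K_m .
\]
It lies in $\mathcal N(X,F)$, and it is sofic by the Simulation Lemma. Its
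subshifts over $H\times R$ are just its subshifts over $Q_m$, so no proper
one has the same $F$-patterns. Thus $X_m$ is $F$-special, and Proposition
\ref{special} gives both generic actions.

If $\Gamma_W=E_W$, then $R$ has property (T). Indeed, Ershov and
Jaikin-Zapirain \cite{EJ} proved this for the group generated by the
elementary $n\times n$ matrices, $n\ge3$, over any finitely generated
unital ring.

Finally let $\Gamma_W=P_W$. For infinite minimal $W$, define a minimal
homeomorphism $V$ of the Cantor set $W\times\{1,\dots,6\}$ by
$V(w,i)=(w,i+1)$ for $i<6$ and $V(w,6)=(Tw,1)$. Every element of $P_W$
agrees locally with powers of $V$, that is, it lies in the topological
full group of $V$. Juschenko and Monod \cite{JM} proved that the
topological full group of a minimal Cantor homeomorphism is amenable. So
$P_{W_\infty}$ and all the $P_{W_m}$ are amenable. By Lemma
\ref{groups}(a), an element in the kernel of the restriction map
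$R\to P_{W_\infty}$ is trivial over $\Omega^{m+1}$ for large $m$. By
(\ref{split}) this kernel is therefore the increasing union of the
amenable groups $P_{W_0}\times\dots\times P_{W_m}$. Hence $R$ is amenable.
\Done

For instance, a single amenable group $R$ serves for all finitely
presented groups $H$ at once.

\begin{cor}
Every countable group embeds in a finitely generated group with the STRP.
Every finitely generated amenable group, and every countable group with
property {\rm (T)}, is a direct factor of a finitely generated, one-ended
group of the same kind which has the STRP.
\end{cor}

\Proof Every countable group embeds in a finitely generated one, and
countable groups with property (T) are finitely generated. Both
amenability and property (T) pass to the product of two groups. Finally, a
product of two infinite, finitely generated groups is one-ended, and we
can make $H$ infinite by multiplying it by an infinite group of the same
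kind.
\Done

The construction also tells us what the generic action looks like.

\begin{cor}
In the generic action of $H\times R$, each clopen set is fixed by one of
the groups $K_m$. The action is thus an inverse limit of actions of the
groups $H\times\Gamma_{W_0}\times\dots\times\Gamma_{W_m}$.
\end{cor}

\Proof A basic neighborhood of an action is determined by a continuous map
$\psi:C\to A$ and a finite set $F\subset H\times R$ containing $1$. It
consists of the actions which give each $z\in C$ the same pattern
$(\psi(f^{-1}z))_{f\in F}$. By the proof of Theorem \ref{main}, some $X_m$
has exactly these $F$-patterns. Choose a homeomorphism $X_m\times C\to C$
which, for each such pattern $p$, carries $\{x:x|_F=p\}\times C$ onto the
set of points with pattern $p$. It transports the shift action, extended
trivially to the factor $C$, to an action in the given neighborhood which
is trivial on $K_m$.

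As each $K_m$ is finitely generated, it follows that the actions in which
a given clopen set is fixed by some $K_m$ form an open dense set. The
intersection over all clopen sets is comeager and invariant under
conjugation, so it contains the generic class.
\Done

\section{The Limits of the Theorem}

We show that finite generation of $H$ cannot be dropped from Theorem
\ref{main}, whatever infinite, finitely generated group is used as $R$.

Fix a finite symmetric generating set $S$ of an infinite group $K$. A
\emph{ray configuration} on $K$ assigns to some of the points $g$ an arrow
from $g$ to $gs$, with $s\in S$. We require that no two arrows end at the
same point, and that an arrow leave every point at which one ends. These
are local rules. A \emph{source} is a point where an arrow begins and none
ends. An infinite ray issues from each source, and there is a
configuration consisting of a single ray from $1$. A configuration with a
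source has infinite orbit. For otherwise the arrows would induce, modulo
its stabilizer, an injective but not surjective self-map of a finite set.

\begin{theo}\label{converse}
A countable group $H$ is finitely generated if and only if $H\times R$ has
the STRP for some infinite, finitely generated group $R$.
\end{theo}

\Proof One direction is Theorem \ref{main}. For the other, suppose that
$G=H\times R$ has the STRP and that $H$ is not finitely generated. By
Theorem \ref{criteria}(a) and (c), every nonempty open set of subshifts of
$G$ contains a minimal sofic one.

Let $Y$ be minimal and sofic. The rules of its cover involve only
$K\times R$, for some finitely generated $K\subset H$ which we are free to
enlarge. For $h\in H$ write $y_h(k,r)=y(hk,r)$, a configuration on
$K\times R$. The cosets of $K\times R$ are filled independently. So there
is a subshift $Y_0$ of $K\times R$ with
\begin{equation}\label{free}
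Y\quad=\quad\{y:y_h\in Y_0\mbox{ for all }h\in H\},
\end{equation}
and $Y_0$ is minimal because $Y$ is.

Assume first that $H$ is locally finite. The subshifts which carry a ray
configuration on every coset of $R$, and in which a source occurs, form a
nonempty open set. Choose $Y$ in it. Then $K$ is finite and $Y_0$ is
infinite. The points $y\in Y$ for which all the $y_h$ lie in a single
$K$-orbit form a nonempty closed set. It is invariant because $R$ commutes
with $K$. It is not all of $Y$, by (\ref{free}) and since $K\ne H$. This
contradicts minimality.

Now assume that $H$ has an infinite, finitely generated subgroup $K_0$.
Choose $Y$ in the nonempty open set of subshifts which are constant along
$R$, carry a ray configuration on every coset of $K_0$, and contain a
source. Take $K\supset K_0$. Then $Y_0$ can be regarded as an infinite
minimal subshift of $K$. Order its alphabet, and let $u_0,u_1,\dots$ be a
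computable list of all words in the generators of $K$. Order $Y_0$
lexicographically by the sequences $(y(u_n))_n$, and let $y_*$ be its least
point.

We enlarge the cover of $Y$ by further layers, with rules involving only
$K\times R$. The \emph{tape} is a ray configuration on each coset of $K$,
constant along $R$. The \emph{clock} is a ray configuration on each coset
of $R$, constant along $K$. Let $x(h)$ record $y(h)$ and whether $h$ is a
source of the tape. Consider the condition
\begin{equation}\label{least}
y_h\le y_{hk}\quad\mbox{for every source $h$ of the tape and every }k\in K.
\end{equation}
It says that $x$ avoids a computable list of patterns, spelled by words in
the generators of $K$. The word problem of $K$ is not needed to write this
list. Take a Turing machine with a one-sided tape which emits, one after
another, the programs of these patterns in the sense of Section 2. At the
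steps where it has nothing to emit, it emits \texttt{idle}. Add three
more layers.
\begin{enumerate}
\item The first obeys the usual local rules for the space-time diagram of
this machine, with the tape arrows as space and the clock arrows as time.
At a source of the clock the tape is blank, and heads in the initial state
stand exactly at the sources of the tape.
\item The second holds an instruction. It is constant along $K$, and at a
cell containing a head it equals the instruction being emitted.
\item The third holds bits. Along the clock arrows they form a run over
$x$ of these instructions, with $Q=K$.
\end{enumerate}

Call $(h,r)$ a \emph{corner} if it is a source of both the tape and the
clock. At a corner the machine runs on the product of the two rays. By
$(*)$, condition (\ref{least}) then holds on $hK$. Since the orbit of $y_h$
is dense in $Y_0$, it follows that $y_h=y_*$.

Corners do occur. Take $y\in Y$ with $y_1=y_*$. Put a single tape ray and
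a single clock ray, both starting at $1$, on $K\times R$, and no arrows on
the other cosets. Condition (\ref{least}) holds, so the remaining layers
can be filled in.

The subshifts of this SFT in which a corner occurs thus form a nonempty
open set, and it contains a minimal subshift $M$. There is a finite
$E\subset G$ in which every point of $M$ has a corner. Since $M$ projects
onto the minimal subshift $Y$, every $y\in Y$ satisfies $y_h=y_*$ for some
$h$ in the projection of $E$ to $H$. On each coset of $K$ these equations
single out only finitely many points of the infinite set $Y_0$. By
(\ref{free}) we can choose $y\in Y$ satisfying none of them, a
contradiction.
\Done

Nor can the factor $R$ be omitted. For the STRP this is Hochman's theorem
on $\Z^d$. The corresponding question for minimal actions was raised in
\cite[Question 1.4]{DMT}, and a variant of the argument of \cite{CV}
settles it.

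\begin{prop}
For $d\ge2$ the group $\Z^d$ has no generic minimal action.
\end{prop}

\Proof Myers \cite{My} constructed an SFT on $\Z^2$ with no computable
point. Pull it back to an SFT $Z$ on $\Z^d$. If there were a generic
minimal action, then by Theorem \ref{criteria}(b) some $X\subset Z$ would
be projectively isolated among minimal subshifts, by means of $\phi$ and
$\mathcal U$. Choosing $E$ as in the second part of the proof of
Proposition \ref{special}, we find an SFT $Y$ all of whose minimal
subshifts lie in $\mathcal U$. A pattern $p$ then occurs in $X$ exactly
when no point $y\in Y$ has $\phi(y)$ avoiding $p$. This says that a set
defined by finitely many local rules, computable from $p$, is empty. So
the patterns of $X$ can be computably enumerated. Searching the
enumeration for patterns on larger and larger cubes, each extending the
last, we compute a point of $Z$, a contradiction.
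\Done

The groups of Theorem \ref{main} contain $\Z^2$. Imposing Myers' rules on
its cosets gives an SFT with no computable point, so by \cite{CV} none of
these groups is recursively presented. We have not been able to decide
either of the following questions. The second goes back to \cite{D}, and
Theorem \ref{converse} answers it for groups with an infinite, finitely
generated direct factor.

\begin{prob}
Is every finitely generated, recursively presented group with the STRP
virtually free? Is every countable group with the STRP finitely generated?
\end{prob}

\end{document}
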